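\documentclass[12pt]{amsart}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,mathrsfs,esint}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\cc}{\subset\subset}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\title{Fractional Total Variation Denoising Keeps or Erases Edges}
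\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{fractional BV, Riesz gradient, image denoising, jump set, loss of contrast}
\subjclass[2020]{35R11, 49N60, 49Q20, 94A08}

\begin{document}

\begin{abstract}
Total variation denoising keeps edges sharp, but in general it lowers their height. We prove that the denoising model of Antil, D\'iaz, Jing and Schikorra, built on the Riesz fractional variation of order $\alpha\in(0,1)$, behaves differently. If the datum is bounded and has bounded variation, then $\Hn$-almost every jump of the minimizer is a jump of the datum \emph{of exactly the same height}. This holds in every dimension $n\geq2$, for every order and for every regularization parameter. An edge may be erased, but it is never created, moved or attenuated. For piecewise $H^1$ images and quadratic fidelity we also prove that smooth edges are indeed kept, outside a set whose surface measure tends to zero with the regularization parameter. Both statements are false for the classical total variation. The Gagliardo-type fractional model cannot reproduce any edge of a binary image with its full height.
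\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

A denoising method is judged to a large extent by what it does to edges. Quadratic regularizers such as the Dirichlet energy blur them. The total variation keeps them sharp, at the price of a loss of contrast. Many remedies have been proposed, among them nonconvex penalties \cite{WLW} and derivatives of fractional order \cite{AB,ZC}. For the fractional models the evidence on contrast is mainly numerical. In this paper we determine the height of the edges produced by one such model.

Let $\Omega\subset\R^n$ be open and bounded, let $f:\Omega\to\R$ be an image and let $\beta>0$. The Rudin--Osher--Fatemi model \cite{ROF} minimizes $\beta|Du|(\Omega)+\frac12\|u-f\|_{L^2(\Omega)}^2$. Write $J_u$ for the jump set of $u$ and $[u]$ for its jump. A theorem of Caselles, Chambolle and Novaga \cite{CCN} states that, for $f\in BV\cap L^\infty$ and up to $\Hn$-null sets, the minimizer satisfies
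\begin{equation}\label{eq:ccn}
 J_u\subset J_f,\qquad |[u]|\leq|[f]|\quad\text{on }J_u .
\end{equation}
The inequality cannot be improved. For example, on $\R^n$ the datum $f=\chi_{B_1}$ gives $u=(1-n\beta)_+\chi_{B_1}$, see \cite{Meyer,SC}. Valkonen \cite{Valkonen} proved the inclusion in \eqref{eq:ccn} without using level sets, and Chambolle and {\L}asica \cite{CL} extended \eqref{eq:ccn} to a large class of convex regularizers.

With jumps and sharp interfaces in mind, Antil, D\'iaz, Jing and Schikorra \cite{ADJS} introduced two fractional versions of this model. The \emph{Riesz-type} model is
\begin{equation}\tag{$\mathscr P_R$}\label{PR}
 \min_{u\in L^p(\Omega)}\Big\{\beta\Var_\alpha(u)+\frac1p\|u-f\|_{L^p(\Omega)}^p\Big\},
\end{equation}
where $\Var_\alpha(u)$ is the total mass of the Riesz fractional gradient \cite{SS} of $u$, extended by zero. This variation was introduced by Comi and Stefani \cite{CS}; see \cite{CSS} for fine properties. The \emph{Gagliardo-type} model uses a second variation, which is shown in \cite{ADJS} to be the $W^{\alpha,1}$ seminorm. That paper proves existence and uniqueness and derives the predual problems. Associated flows are studied in \cite{PT}.

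The Gagliardo-type variation has a coarea formula, and minimizers of such models have been analyzed through their level sets \cite{Bessas,BS,NO}. The Riesz-type variation has none \cite[Corollary 5.6]{CS}. The theorem of \cite{CL} does not apply directly either, since it assumes that the minimizer is locally in $BV$ and that the regularizer is differentiable along inner variations. We know of no earlier result on the jumps of solutions of \eqref{PR}.

Our main result, Theorem~\ref{th:main}, is that \eqref{eq:ccn} holds for \eqref{PR} \emph{with equality}. For $0<\alpha<1$, $1<p\leq2$, $\beta>0$ and $f\in BV\cap L^\infty$ we have, up to $\Hn$-null sets,
\begin{equation}\label{eq:intro}
 J_u\subset J_f,\qquad [u]=[f]\quad\text{on }J_u .
\end{equation}
No regularity is required of $\Omega$ or of the edges of $f$. Thus the parameter $\beta$ decides which edges survive, but it has no influence on the height of those that do.

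Since \eqref{eq:intro} would be trivially true of a model that blurs every edge, we complement it in Theorem~\ref{th:recovery}. If $p=2$ and $f$ is $H^1$ on both sides of a smooth edge, then $u$ has exactly the jump of $f$ along that edge, outside a set whose surface measure tends to zero as $\beta\to0$. In contrast, the Gagliardo-type model strictly reduces the oscillation of every nonconstant bounded image, see Proposition~\ref{pr:gag}.

The reason for \eqref{eq:intro} is a logarithm. The Riesz potential $v=I^{1-\alpha}u$ is a classical $BV$ function. Up to a smooth term, its level sets have mean curvature $H=|D|^{1-\alpha}w$, where $w=(f-u)/\beta$ if $p=2$. At signed distance $t$ from an edge one expects
\[
 |Dv|\sim|[u]|\,|t|^{-\alpha},\qquad H\sim[w]\,\sgn(t)\,|t|^{\alpha-1}.
\]
If $u$ and $w$ both jumped, the force $H\,Dv$ on the level sets would have size $1/|t|$, and its total on either side of the edge would be infinite. The difficulty is to make this into a proof when $J_u$ is only rectifiable and $u$ is not known to be bounded or in $BV$. In Section~\ref{s:calib} we construct a calibration of $v$ and estimate its oscillation. In Section~\ref{s:jumps} we use it with a cutoff function, built from $v$ at all scales, that follows a single sheet of the jump set. Section~\ref{s:recovery} treats the recovery of edges, and Appendix~\ref{s:app} collects standard estimates.

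\section{Calibrations for fractional BV in the Riesz sense}\label{s:calib}

Throughout, $n\geq2$, $\alpha\in(0,1)$, $1<p\leq2$, $p'=p/(p-1)$, and
\[
 s:=1-\alpha,\qquad \Lambda:=|D|^s=(-\Delta)^{s/2}.
\]
Let $I^s=\Lambda^{-1}$ be the Riesz potential. The fractional gradient and divergence are $D^\alpha=DI^s$ and $\Div_\alpha=\dv I^s$, so that $D^\alpha\Lambda=D$ and $\Lambda\Div_\alpha=\dv$. For $\psi\in L^1(\R^n)$ one sets
\[
 \Var_\alpha(\psi):=\sup\Big\{\int\psi\,\Div_\alpha\Phi:\ \Phi\in C_c^1(\R^n;\R^n),\ |\Phi|\leq1\Big\}=|DI^s\psi|(\R^n),
\]
cf.\ \cite[Lemma 3.28]{CS}. Functions on the bounded open set $\Omega$ are extended by zero, and $BV^\alpha_{00}(\Omega)$ consists of those $\psi\in L^1(\Omega)$ with $\Var_\alpha(\psi)<\infty$.

For a kernel $\kappa$ on $\R^m$ we write $\kappa_{(r)}=r^{-m}\kappa(\cdot/r)$. We fix the standard radial mollifier $\eta$, which is positive exactly on $B_1$, and write $\psi_r=\psi*\eta_{(r)}$ for functions, measures and distributions. Also $\delta_y\psi=\psi(\cdot+y)-\psi$.

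Let $f\in L^p(\Omega)$. The functional in \eqref{PR} is coercive, strictly convex and weakly lower semicontinuous, so it has a unique minimizer $u$. We set
\begin{equation}\label{eq:vw}
 v:=I^su\in BV_{\rm loc}(\R^n),\qquad \sigma:=\frac{Dv}{|Dv|},\qquad w:=\frac1\beta|f-u|^{p-2}(f-u)\in L^{p'}(\Omega).
\end{equation}
We first need a local form of the optimality conditions.

\begin{lemma}[Calibration]\label{la:calib}
Let $U\cc\Omega$ be open. There are $z\in L^\infty(\R^n;\R^n)$ with $|z|\leq1$ and $k\in C^\infty(\overline U)$ with $\|k\|_{C^2(\overline U)}\leq C(n,\alpha,U,\Omega)(1+\|w\|_{L^1})$ such that
\begin{equation}\label{eq:EL}
 H:=-\dv z=\Lambda w+k\quad\text{in }U.
\end{equation}
Moreover, for every $\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$,
\begin{equation}\label{eq:defectid}
 \int\chi\,(1-z_r\cdot\sigma)\,d|Dv|=\int w\,\big(\chi u-(\chi u)_r\big)+O(r)\quad\text{as }r\to0.
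\end{equation}
\end{lemma}

\begin{proof}
Let $X=L^p(\Omega)\cap BV^\alpha_{00}(\Omega)$. Comparing $u$ with $u+t\psi$ and with $(1\pm t)u$, we find $\int w\psi\leq|D^\alpha\psi|(\R^n)$ for all $\psi\in X$, with equality for $\psi=u$. By the Hahn--Banach theorem there is a linear functional $Z$ of norm at most one on the finite $\R^n$-valued measures such that $Z(D^\alpha\psi)=\int w\psi$ for $\psi\in X$. Let $z$ represent the restriction of $Z$ to $L^1$. The inequalities $Z(\chi Dv)\leq\int\chi\,d|Dv|$ and $Z((1-\chi)Dv)\leq\int(1-\chi)\,d|Dv|$ add up to an equality. Hence
\begin{equation}\label{eq:Zloc}
 Z(\chi Dv)=\int\chi\,d|Dv|.
\end{equation}

Fix $\chi_0\in C_c^\infty(\Omega)$ equal to $1$ near $\overline U$. Let $\psi\in BV(\R^n)$ have compact support in $U$ and satisfy $\Lambda\psi\in L^p$. Then
\[
 (1-\chi_0)\Lambda\psi=\int S_y\,\psi(y)\,dy,\qquad S_y(x):=-c_{n,s}\frac{1-\chi_0(x)}{|x-y|^{n+s}}.
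\]
The map $y\mapsto S_y$ is smooth from $\overline U$ to $W^{1,1}(\R^n)$, and $D^\alpha:W^{1,1}\to L^1$ is bounded. Therefore $\chi_0\Lambda\psi\in X$, with $D^\alpha(\chi_0\Lambda\psi)=D\psi-\int D^\alpha S_y\,\psi(y)\,dy$. Applying $Z$ gives
\begin{equation}\label{eq:Zpsi}
 Z(D\psi)=\int w\,\Lambda\psi+\int k\psi,\qquad k(y):=\int\big(z\cdot D^\alpha S_y-wS_y\big)\,dx .
\end{equation}
For smooth $\psi$ this is \eqref{eq:EL}.

By Lemma~\ref{la:comm}, $\Lambda(\chi v)=\chi u+g$ with $g\in W^{1,p}(\R^n)$. We may thus take $\psi=\chi v-(\chi v)_r$ in \eqref{eq:Zpsi}. By \eqref{eq:Zloc} the left-hand side is
\[
 \int\chi\,(1-z_r\cdot\sigma)\,d|Dv|+\int z\cdot\big(v\nabla\chi-(v\nabla\chi)_r\big).
\]
Since $v\nabla\chi$ and $\chi v$ are in $BV$ and $\|g-g_r\|_{L^p}\leq Cr$, we obtain \eqref{eq:defectid}.
\end{proof}

The nonnegative function
\[
 q(x,y):=1-z(x)\cdot\sigma(y)
\]
measures how well the value of $z$ at $x$ calibrates $v$ at $y$. The next lemma bounds it near the diagonal. It is a dual form of the comparison with shifted competitors used in \cite{CL,Valkonen}.

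\begin{lemma}\label{la:defect}
Assume in addition that $f\in BV_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega)$, and let $U'\cc U$. For all small $r>0$,
\begin{align}
 \int_{U'}\fint_{B_r(y)}q(x,y)\,dx\,d|Dv|(y)&\leq Cr,\label{eq:defect}\\
 \|\nabla H_r\|_{L^{p'}(U')}&\leq Cr^{-s-1/p}.\label{eq:Hr}
\end{align}
\end{lemma}

\begin{proof}
Take $\chi=1$ on $U'$. As $\eta$ is even, H\"older's inequality gives
\begin{align*}
 \int w\,\big(\chi u-(\chi u)_r\big)&=\frac12\iint\eta_{(r)}(y)\,\delta_yw\,\delta_y(\chi u)\,dx\,dy\\
 &=\frac12\iint\eta_{(r)}(y)\,\chi\,\delta_yw\,\delta_yu\,dx\,dy+O(r).
\end{align*}
We have $u=f-|\beta w|^{p'-2}\beta w$ with $p'\geq2$. Monotonicity and Young's inequality yield
\[
 \delta_yw\,\delta_yu\leq C|\delta_yf|^p-c|\delta_yw|^{p'} .
\]
The assumption on $f$ implies $\int\chi|\delta_yf|^p\leq C|y|$. So \eqref{eq:defectid}, used at the radius $2r$, gives \eqref{eq:defect} together with
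\[
 \fint_{B_r}\|\delta_yw\|_{L^{p'}(U')}\,dy\leq Cr^{1/p'}.
\]
The last bound is trivial for large $r$, so it holds for all $r>0$.

On $U'$ we have $\nabla H_r=r^{-1-s}w*\kappa_{(r)}+O(1)$, where $\kappa=\nabla\Lambda\eta$ has mean zero and $|\kappa(y)|\leq C(1+|y|)^{-n-1-s}$. Splitting into dyadic annuli,
\[
 \|w*\kappa_{(r)}\|_{L^{p'}(U')}\leq C\sum_{j\geq0}2^{-j(1+s)}(2^jr)^{1/p'}\leq Cr^{1/p'},
\]
which proves \eqref{eq:Hr}.
\end{proof}

We now describe $v$ and $H$ near a jump.

\begin{definition}[Jump set]
A function $\psi\in L^1(\R^n)$ has \emph{one-sided limits} $\psi^\pm(x)$ at $x$ in the direction of a unit vector $\nu$ if
\begin{equation}\label{eq:onesided}
 \lim_{r\to0}\fint_{B_r\cap\{\pm y\cdot\nu>0\}}|\psi(x+y)-\psi^\pm(x)|\,dy=0 .
\end{equation}
We then write $[\psi](x)=\psi^+(x)-\psi^-(x)$. The \emph{jump set} $J_\psi$ consists of the points of $\Omega$ where this holds with $[\psi](x)>0$ for some direction $\nu=\nu_\psi(x)$.
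\end{definition}

Let $\bar\eta(t)=\int_{\R^{n-1}}\eta(y',t)\,dy'$. Let $c_\alpha|t|^{-\alpha}$ be the kernel of $I^s$ on the line, and put
\[
 V(t):=\frac{c_\alpha}s\sgn(t)|t|^s,\qquad P:=V'*\bar\eta,\qquad N:=(-\partial_t^2)^{s/2}\bar\eta .
\]
The function $P$ is bounded, Lipschitz and tends to zero at infinity, and $|N(t)|\leq C(1+|t|)^{-1-s}$. Since $\bar\eta$ is a probability density on $[-1,1]$,
\begin{equation}\label{eq:profiles}
 P(t)\leq c_\alpha<P(0),\qquad N(t)\leq-c|t|^{-1-s},\qquad|V*\bar\eta|(t)\geq c|t|^s\qquad\text{for }|t|\geq2 .
\end{equation}

\begin{lemma}[Blow-ups]\label{la:blowup}
Let $K\subset U$ be compact. Suppose that $u$ has bounded one-sided limits on $K$ in directions $\nu=\nu(x)$, and that \eqref{eq:onesided} holds uniformly on $K$. Fix $L\geq1$. As $r\to0$, uniformly for $x\in K$ and bounded $y$,
\begin{align}
 r^\alpha Dv_r(x+ry)&\to[u](x)\,P(y\cdot\nu)\,\nu,\label{eq:b1}\\
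 r^{-s}(v_r-v_{Lr})(x+ry)&\to[u](x)\,\big(V*\bar\eta-V*\bar\eta_{(L)}\big)(y\cdot\nu).\label{eq:b2}
\end{align}
If $w$ satisfies the same assumption, then also
\begin{equation}\label{eq:b3}
 r^{1+s}\nabla H_r(x+ry)\to[w](x)\,N(y\cdot\nu)\,\nu .
\end{equation}
\end{lemma}

\begin{proof}
Up to a term $O(r^{1+s})$ coming from $k$, the left-hand sides are the convolutions of $u(x+r\,\cdot)$ or $w(x+r\,\cdot)$ with $\nabla I^s\eta$, $I^s(\eta-\eta_{(L)})$ and $\nabla\Lambda\eta$. These kernels have mean zero and are bounded by $C(1+|y|)^{-n-\alpha}$. The averages in \eqref{eq:onesided} are bounded uniformly in $x\in K$ and $r>0$. Summing over dyadic annuli, we may therefore replace $u$ and $w$ by the limiting step functions. The convolution of an integrable kernel with $\chi_{\{y\cdot\nu>0\}}$ is the primitive of its marginal on $\R\nu$. The marginal is found by restricting the Fourier transform to $\R\nu$, and this gives the three limits.
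\end{proof}

\section{Jumps of minimizers}\label{s:jumps}

This section is devoted to our main result.

\begin{theorem}\label{th:main}
Let $n\geq2$, $\alpha\in(0,1)$, $1<p\leq2$ and $\beta>0$. Let $\Omega\subset\R^n$ be open and bounded, let $f\in L^p(\Omega)\cap BV_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega)$, and let $u$ be the minimizer of \eqref{PR}. Then $\Hn$-almost every $x\in J_u$ belongs to $J_f$ and satisfies
\[
 \nu_u(x)=\nu_f(x),\qquad u^+(x)-u^-(x)=f^+(x)-f^-(x).
\]
\end{theorem}

\begin{remark}
The theorem fails for $\alpha=1$, by the example in the introduction. The range of $p$ contains the quadratic fidelity and the whole range $1<p<\frac n{n-\alpha}$ of the existence result in \cite{ADJS}.
\end{remark}

\begin{remark}
Only the difference of the two traces is preserved; the traces themselves may be shifted by a common amount. The theorem concerns jump points. It does not assert that $u$ is in $BV$, or that $u$ is approximately continuous along an erased edge.
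\end{remark}

The proof is by contradiction and rests on three lemmas. Let $\pi(x',x_n)=x'$ be the vertical projection.

\begin{lemma}\label{la:K}
Suppose that Theorem~\ref{th:main} fails. Then, after a rotation, there are $a,b,r_0>0$, $\eps\in(0,\frac14)$, an open ball $B$ of diameter $r_0$ and a compact set $K\subset J_u\cap B$ with the following properties, where $\nu=\nu_u$.
\begin{enumerate}
\item[(i)] $\mathcal L^{n-1}(\pi(K))>0$, and \eqref{eq:b1}--\eqref{eq:b3} hold uniformly on $K$.
\item[(ii)] On $K$ we have $\nu\cdot e_n\geq\frac12$, $\frac a2\leq[u]\leq2a$ and $b\leq|[w]|\leq2b$, and $[w]$ has constant sign.
\item[(iii)] $6\eps<a(P(0)-c_\alpha)$, and
\[
 |r^\alpha Dv_r(x+ry)-aP(y_n)e_n|\leq\eps/4\qquad\text{for }x\in K,\ |y|\leq5,\ r\leq r_0.
\]
\item[(iv)] The estimates \eqref{eq:defect}, \eqref{eq:Hr} hold for $r\leq100r_0$ on a set $U'$ that contains the $100r_0$-neighborhood of $B$.
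\end{enumerate}
\end{lemma}

\begin{proof}
Fix open sets $U'\cc U\cc\Omega$ such that the theorem fails on a subset of $U'$ of positive measure. By Del Nin's theorem \cite[Theorem 1.2]{DN}, the jump set of any locally integrable function is covered by countably many Lipschitz graphs. By the theorems of Egorov and Lusin, $J_u\cap U'$ is then, up to a null set, a countable union of compact rectifiable sets $K$ on which $u^\pm$ and $\nu$ are continuous and \eqref{eq:onesided} is uniform.

Let $x_j\to x$ in such a set, with $(x_j-x)/|x_j-x|\to y$, and let $\lambda>0$. Using \eqref{eq:b1} at $x$ and at $x_j$ with $r=|x_j-x|/\lambda$, we get $P(\lambda y\cdot\nu(x))=P(0)$. As $\lambda$ is arbitrary, $y\cdot\nu(x)=0$. So the approximate tangent plane of $K$ is $\nu^\perp$ almost everywhere.

A $BV$ function has one-sided limits almost everywhere on a rectifiable set, in the normal direction \cite[Theorem 3.77]{AFP}. Hence $f$ has one-sided limits in the direction $\nu$ almost everywhere on $K$. The map $t\mapsto|t|^{p-2}t$ is H\"older continuous, so $w$ has the one-sided limits $w^\pm=\beta^{-1}|f^\pm-u^\pm|^{p-2}(f^\pm-u^\pm)$. This map is also injective, so the conclusion of the theorem holds wherever $[w]=0$.

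We can thus choose $K$ with $\Hn(K)>0$ on which $[w]$ is as in (ii) and \eqref{eq:onesided} is uniform for $w$ too. After a rotation, some point $(a,e_n)$ with $a>0$ lies in the support of the image of $\Hn|_K$ under $([u],\nu)$. Choose $\eps$ as in (iii). Restrict $K$ to the points where $([u],\nu)$ is close to $(a,e_n)$, then choose $r_0$ small, and finally restrict $K$ to a small ball. This gives (ii)--(iv). Since $\nu\cdot e_n\geq\frac12$, the area formula shows that $\pi(K)$ has positive measure.
\end{proof}

Let $M$ be large, and let $m\in\mathbb N$ satisfy $2^{m\alpha/4}\geq M$. We work with three scales
\[
 h:=d/M\ <\ d\ <\ \ell:=2^md\leq r_0,
\]
where $d$ will tend to zero for fixed $M$. \emph{In the rest of this section the constants $c,c_0,C>0$ do not depend on $M$ or $d$.}

Let $\mathcal R=\{d,2d,4d,\dots\}\cap(0,r_0]$. Fix a Lipschitz function $\chi$ with $\chi_{B_4}\leq\chi\leq\chi_{B_5}$. We measure the distance of $v$ from the model profile by
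\[
 G^r(x):=\sup_{y\in\R^n}\chi(y)\min\big\{1,|r^\alpha Dv_r(x+ry)-aP(y_n)e_n|\big\},\qquad G:=\max_{r\in\mathcal R}G^r .
\]
Taking $x+ry$ as the variable in the supremum, we see that
\begin{equation}\label{eq:LipG}
 |\nabla G^r|\leq C/r .
\end{equation}
Choose $c_0\leq\frac14$ so that $G$ varies by at most $\eps/4$ over distances $2c_0d$. Let $\Psi$ be equal to $1$ on $[0,\eps/2]$, equal to $0$ on $[\eps,\infty)$ and affine in between. Define
\[
 \theta:=(\Psi\circ G)_{c_0d},\qquad S:=B\cap\{G\leq2\eps\},
\]
and let $S'$ be the $c_0d$-neighborhood of $S$.

\begin{lemma}[A single sheet]\label{la:sheet}
We have $K\subset S$, $B\cap\supp\theta\subset S$, and $\theta=1$ within distance $c_0d$ of $K$. Every vertical line meets $S'$ in a set of diameter at most $2d$.
\end{lemma}

\begin{proof}
The first assertions follow from $G\leq\eps/4$ on $K$ and the choice of $c_0$, which also gives $G\leq3\eps$ on $S'$. Suppose that $x$ and $x+te_n$ lie in $S'$ with $t\geq2d$. Since $t\leq2r_0$, there is $r\in\mathcal R$ with $2\leq t/r<4$. The vector $r^\alpha Dv_r(x+te_n)$ is within $3\eps$ of both $aP(t/r)e_n$ and $aP(0)e_n$. This contradicts \eqref{eq:profiles} and Lemma~\ref{la:K}(iii).
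\end{proof}

Next we show that $z$, $\sigma$, $\nabla\theta$ and $Dv_\ell$ are nearly parallel on $S$. For $r\leq2r_0$ put
\[
 Q_r(x):=r^{\alpha-2n}\int_{B_{16r}(x)}\int_{B_{16r}(x)}q(y,y')\,dy\,d|Dv|(y').
\]
If $B'$ is the ball of radius $2r_0$ concentric with $B$, then \eqref{eq:defect} gives
\begin{equation}\label{eq:Q}
 \int_{B'}Q_r\,dx\leq Cr^{1+\alpha}.
\end{equation}
For unit vectors $e,e'$ and $|\xi|\leq1$ we will use the inequalities
\begin{equation}\label{eq:triangle}
\begin{aligned}
 1-e\cdot e'&\leq2(1-\xi\cdot e)+2(1-\xi\cdot e'),\\
 1-\xi\cdot e&\leq2(1-\xi\cdot e')+2(1-e\cdot e'),\qquad |\xi-e|^2\leq2(1-\xi\cdot e).
\end{aligned}
\end{equation}
They hold because $2(1-\xi\cdot e)$ is the squared distance from $(e,0)$ to $(\xi,\sqrt{1-|\xi|^2})$.

Let $\{x_i\}$ be a maximal $c_0d$-separated subset of $S$. The balls $B^i:=B_{c_0d}(x_i)\subset S'$ cover $S$ and have bounded overlap.

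\begin{lemma}[Tilt estimates]\label{la:tilt}
There are unit vectors $\nu_i$ and numbers $E_i\geq0$ such that
\begin{gather}
 \sum_id^nE_i\leq Cd^{1+\alpha},\label{eq:sumE}\\
 d^{-n}\int_{B_{2d}(x_i)}(1-z\cdot\nu_i)\,dx+d^{\alpha-n}\int_{B_{2d}(x_i)}(1-\sigma\cdot\nu_i)\,d|Dv|\leq CE_i,\label{eq:tilt}\\
 |Dv|(B_{2d}(x_i))\leq Cd^{n-\alpha}(1+E_i).\label{eq:mass}
\end{gather}
If $\Pi_i$ is the orthogonal projection onto $\nu_i^\perp$, then on $B^i$
\begin{gather}
 |Dv_\ell|\leq C\ell^{-\alpha},\qquad|\Pi_iDv_\ell|\leq C\ell^{-\alpha}(\ell/d)^{3\alpha/4}\sqrt{E_i},\label{eq:vl}\\
 |A|\leq C,\qquad|\Pi_iA|^2\leq C\min\{1,E_i\}\qquad\text{for }A=d\,\nabla\theta\text{ and }A=d^2\nabla\partial_n\theta.\label{eq:theta}
\end{gather}
\end{lemma}

\begin{proof}
\underline{Step 1: The numbers $E_i$.} Set $E_i:=\sum_{r\in\mathcal R}(d/r)^{3\alpha/2}Q_r(x_i)$. We have $Q_r(x_i)\leq CQ_{2r}(x+te_n)$ for $x\in B^i$ and $|t|\leq r$. By Lemma~\ref{la:sheet} and \eqref{eq:Q},
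\[
 \sum_id^nQ_r(x_i)\leq\frac Cr\int_{-r}^r\int_{S'}Q_{2r}(x+te_n)\,dx\,dt\leq\frac{Cd}r\int_{B'}Q_{2r}\leq Cd\,r^\alpha .
\]
Summing over $r\in\mathcal R$ gives \eqref{eq:sumE}.

\underline{Step 2: A direction at each scale.} Fix $x=x_i$ and $r\in\mathcal R$. All balls are now centered at $x$, and $Q_r=Q_r(x)$. Since $G(x)\leq2\eps$, we have $|Dv_r(x)|\geq cr^{-\alpha}$, so $|Dv|(B_{16r})\geq cr^{n-\alpha}$. Choose $y'\in B_{16r}$ at which $\int_{B_{16r}}q(y,y')\,dy$ is at most its $|Dv|$-average, and let $\nu^r=\sigma(y')$. Then
\[
 r^{\alpha-2n}\,|Dv|(B_{16r})\int_{B_{16r}}(1-z\cdot\nu^r)\leq Q_r .
\]
Together with the lower bound on the mass and \eqref{eq:triangle}, this implies
\begin{equation}\label{eq:tiltr}
 r^{-n}\int_{B_{16r}}(1-z\cdot\nu^r)+r^{\alpha-n}\int_{B_{16r}}(1-\sigma\cdot\nu^r)\,d|Dv|\leq CQ_r .
\end{equation}
We also have $|Dv_{16r}(x)|\leq Cr^{-\alpha}$. This follows from $G(x)\leq2\eps$ if $16r\leq r_0$, and from $|Dv|(\R^n)<\infty$ otherwise. Mollifying the identity $|Dv|=\nu^r\cdot Dv+(1-\sigma\cdot\nu^r)|Dv|$ at scale $16r$, we find
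\begin{equation}\label{eq:massr}
 |Dv|(B_{8r})\leq Cr^{n-\alpha}(1+Q_r).
\end{equation}
With $\nu_i:=\nu^d$ this proves \eqref{eq:tilt} and \eqref{eq:mass}. Moreover, \eqref{eq:tiltr} gives $|\nu^r-\nu^{r/2}|^2\leq C(Q_r+Q_{r/2})$ for $r>d$. Summing a geometric series,
\begin{equation}\label{eq:drift}
 \sqrt{Q_r}+|\nu^r-\nu_i|\leq C(r/d)^{3\alpha/4}\sqrt{E_i}.
\end{equation}

\underline{Step 3: Tangential derivatives.} Let $g$ be a Lipschitz function that satisfies, on $B_{2r}$,
\begin{equation}\label{eq:g}
 |\nabla g|\leq\frac Cr,\qquad|\xi\cdot\nabla g|\leq Cr^{\alpha-n-1}\int_{B_{8r}}|\xi\cdot\sigma|\,d|Dv|\quad\text{for all }\xi\in\R^n .
\end{equation}
For unit vectors $\xi\perp\nu^r$, the Cauchy--Schwarz inequality, \eqref{eq:tiltr} and \eqref{eq:massr} give
\[
 r|\xi\cdot\nabla g|\leq C\min\big\{1,\sqrt{Q_r(1+Q_r)}\big\}\leq C\sqrt{Q_r}.
\]
By \eqref{eq:drift} and the first bound in \eqref{eq:g}, we conclude that
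\[
 |\Pi_i\nabla g|\leq Cr^{-1}(r/d)^{3\alpha/4}\sqrt{E_i}\qquad\text{on }B_{2r}.
\]
The function $g=\ell^{-s}v_\ell$ satisfies \eqref{eq:g} with $r=\ell$, because $G^\ell(x)\leq2\eps$. This proves \eqref{eq:vl}. The function $g=G^r$ satisfies \eqref{eq:g} as well, by \eqref{eq:LipG} and the identity $(\xi\cdot\nabla)Dv_r=\nabla(\xi\cdot Dv)_r$. Since $3\alpha/4<1$, it follows that $|\nabla G|\leq C/d$ and $|\Pi_i\nabla G|\leq C\sqrt{E_i}/d$ almost everywhere on $B_{2d}$. Composing with $\Psi$ and mollifying gives \eqref{eq:theta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that the theorem fails, and keep the notation above. Since $\pi(K)$ is compact, there is $\zeta\in C_c^\infty(B)$, depending on $M$ but not on $d$, with $0\leq\zeta\leq1$, $\zeta=1$ near $K$ and
\begin{equation}\label{eq:zeta}
 \mathcal L^{n-1}\big(\pi(\supp\zeta)\setminus\pi(K)\big)\leq M^{-2p}.
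\end{equation}
Put $\psi:=\zeta\min\{|v_h-v_\ell|,d^s\}$ and
\[
 \mathcal I:=\int\partial_nH_h\,\theta\psi\,dx=\int\partial_nz_h\cdot\nabla(\theta\psi)\,dx .
\]
We show that $c\log M-C\leq|\mathcal I|\leq C$ when $d$ is small in terms of $M$. For large $M$ this is a contradiction.

\underline{Step 1: The upper bound.} We have
\[
 |\mathcal I|\leq d^s\int_S|\partial_nz_h||\nabla\zeta|+\int_S|\partial_nz_h\cdot Dv_h|+\int_S|\partial_nz_h\cdot Dv_\ell|+\Big|\int\psi\,\partial_nz_h\cdot\nabla\theta\Big| .
\]
As $|S|\leq Cd$, the first term is at most $CMd^s\|\nabla\zeta\|_{L^\infty}$, which tends to zero with $d$. Since $\partial_n\eta$ has mean zero,
\[
 \partial_nz_h(x)\cdot Dv_h(x)=-\iint\partial_n\big(\eta_{(h)}\big)(x-y)\,\eta_{(h)}(x-y')\,q(y,y')\,dy\,d|Dv|(y').
\]
So the second term is at most $Ch^{-1-\alpha}\int_BQ_h\leq C$.

In the third term we write $\partial_nz_h=\partial_n(z-\nu_i)_h$ on $B^i$. By \eqref{eq:vl} and \eqref{eq:triangle}, for $x\in B^i$,
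\[
 |(z(y)-\nu_i)\cdot Dv_\ell(x)|\leq C\ell^{-\alpha}(\ell/d)^{3\alpha/4}\big(1-z(y)\cdot\nu_i+E_i\big).
\]
By \eqref{eq:tilt}, \eqref{eq:sumE} and the choice of $\ell$, the third term is therefore at most
\[
 Ch^{-1}\ell^{-\alpha}(\ell/d)^{3\alpha/4}\sum_id^nE_i\leq CM(d/\ell)^{\alpha/4}\leq C .
\]

In the last term we integrate by parts, to avoid the factor $1/h$:
\begin{equation}\label{eq:parts}
 \int\psi\,\partial_nz_h\cdot\nabla\theta=\int\psi\,\partial_nz_d\cdot\nabla\theta-\int(z_h-z_d)\cdot\partial_n(\psi\nabla\theta).
\end{equation}
For $|\xi|\leq1$ and $A$ as in \eqref{eq:theta}, we have on $B^i$
\begin{equation}\label{eq:bilinear}
 |(\xi-\nu_i)\cdot A|\leq C\big(1-\xi\cdot\nu_i+\min\{1,E_i\}\big).
\end{equation}
Hence $|\partial_nz_d\cdot\nabla\theta|\leq Cd^{-2}E_i$ on $B^i$, and the first integral on the right of \eqref{eq:parts} is bounded by $Cd^{s-2}\sum_id^nE_i\leq C$.

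On $B^i$ we also have $1-z_d\cdot\nu_i\leq C\min\{1,E_i\}$ and, for small $d$,
\[
 d^{-1}|\psi|+|\nabla\psi|\leq C\big(d^{-\alpha}+|Dv|_h\big).
\]
By \eqref{eq:bilinear}, the second integral in \eqref{eq:parts} is thus bounded by
\begin{equation}\label{eq:last}
 \frac Cd\sum_i\int_{B^i}\big(1-z_h\cdot\nu_i+\min\{1,E_i\}\big)\big(d^{-\alpha}+|Dv|_h\big)\,dx .
\end{equation}
Expand the product. By \eqref{eq:tilt} and \eqref{eq:mass}, three of the four terms have integral at most $Cd^{n-\alpha}E_i$. For the remaining one, \eqref{eq:triangle} gives
\[
 (1-z_h\cdot\nu_i)\,|Dv|_h\leq Ch^{-\alpha}Q_h+2\big((1-\sigma\cdot\nu_i)|Dv|\big)_h .
\]
So \eqref{eq:last} is at most
\[
 \frac Cd\Big(\sum_id^{n-\alpha}E_i+h^{-\alpha}\int_{B'}Q_h\Big)\leq\frac Cd(d+h)\leq C .
\]
This proves $|\mathcal I|\leq C$.

\underline{Step 2: The lower bound.} We integrate $\partial_nH_h\,\theta\psi$ along vertical lines. By \eqref{eq:Hr}, \eqref{eq:zeta} and Lemma~\ref{la:sheet}, the lines that miss $K$ contribute at most
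\[
 Cd^s\,h^{-s-1/p}\,(dM^{-2p})^{1/p}=CM^{s+1/p-2}\leq C .
\]
Now let $x\in K$, and write $\lambda=\nu(x)\cdot e_n\in[\frac12,1]$. By Lemma~\ref{la:sheet}, the function $\Theta(t):=(\zeta\theta)(x+hte_n)\in[0,1]$ vanishes for $|t|>2M$. For small $d$ it equals $1$ for $|t|\leq c_0M$. By \eqref{eq:b2} and \eqref{eq:b3} with $L=\ell/h$, the integral over the vertical line through $x$ is
\begin{equation}\label{eq:line}
 \lambda\,[w](x)\int_{-2M}^{2M}\Theta(t)\,N(\lambda t)\min\big\{[u](x)\,|V*\bar\eta-V*\bar\eta_{(L)}|(\lambda t),\,M^s\big\}\,dt+o(1)
\end{equation}
as $d\to0$, uniformly on $K$.

The function $V*\bar\eta_{(L)}$ is odd, with derivative at most $CL^{-\alpha}$. Removing it changes the integral by at most $CL^{-\alpha}M^{1-s}\leq C$. After that, the range $|t|\leq4$ contributes $O(1)$. By \eqref{eq:profiles}, the integrand is nonpositive for $|t|\geq4$ and at most $-c/|t|$ for $4\leq|t|\leq c_0M$. Hence the integral in \eqref{eq:line} is at most $C-c\log M$.

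Finally, $[w]$ has constant sign on $K$, $|[w]|\geq b$, and $\pi(K)$ has positive measure. Integrating over $\pi(K)$ gives $|\mathcal I|\geq c\log M-C$.
\end{proof}

\section{Image denoising and recovery of edges}\label{s:recovery}

We now take $p=2$ and ask whether edges actually survive in the two fractional models.

\subsection*{Riesz-type}
Write $u_\beta$ for the minimizer of \eqref{PR}.

\begin{theorem}\label{th:recovery}
Let $f\in L^2(\Omega)$. Let $\Gamma\subset\Omega$ be a smooth oriented hypersurface, each point of which has a neighborhood $U$ with $f\in H^1(U\setminus\Gamma)$. Let $\Gamma_0\subset\Gamma$ be compact and let $a>0$. There are sets $\Sigma_\beta\subset\Gamma_0$ with $\Hn(\Sigma_\beta)\to0$ as $\beta\to0$, such that every $x\in\Gamma_0\setminus\Sigma_\beta$ with $|[f](x)|\geq a$ satisfies
\[
 x\in J_{u_\beta},\qquad[u_\beta](x)=[f](x).
\]
Here jumps are taken in the direction normal to $\Gamma$. If also $f\in BV^\alpha_{00}(\Omega)$, then $\Hn(\Sigma_\beta)\leq C\beta^c$ for some $c,C>0$.
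\end{theorem}

The idea is that $u_\beta$ is regular along $\Gamma$. After averaging along $\Gamma$, the normal component of $z$ almost solves an obstacle problem, whose solutions stick to the obstacle near the edge. We prove this by an excess decay argument in the manner of De Giorgi.

The statement is local. We fix neighborhoods $U_3\cc U_2\cc U_1\cc U\cc\Omega$ of a point of $\Gamma$ and assume $\Gamma_0\subset U_3$. We may suppose that in $U$ the function $f$ agrees on the two sides of $\Gamma$ with functions $f_\pm\in H^1(\R^n)$. We may also suppose that normal coordinates $(x',t)$ are defined near $\overline U$, where $t$ is the signed distance from $\Gamma$. Let $X_1,\dots,X_{n-1}$ and $\nu=\partial_t$ be the coordinate vector fields, and let $\nabla'$ be the part of the gradient orthogonal to $\nu$.

Let $\beta\leq1$ and $u=u_\beta$, and take $z,k,H$ from Lemma~\ref{la:calib}. \emph{Constants do not depend on $\beta$.} Comparison with the zero function gives
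\[
 \|u\|_{L^2}+\beta|Dv|(\R^n)+\|\beta k\|_{C^2(\overline U)}\leq C,\qquad\beta H=\Lambda(f-u)+\beta k .
\]

\begin{lemma}[Averaging along the edge]\label{la:average}
We have $\|\nabla'v\|_{H^s(U_3)}\leq C$. For every small $R>0$ there are a bounded function $0\leq\omega^R\in H^\alpha_{\rm loc}(U_3)$, a function $g^R\in L^2(\R^n)$ and a measure $m^R\geq0$ on $U_3$ such that
\begin{gather}
 \|g^R\|_{L^2}^2+m^R(U_3)\leq CR^2,\label{eq:av0}\\
 \big|\nabla\omega^R-\nu\Lambda(f-u+g^R)-\nu g^R\big|\leq C\big(1+R^{-1}\sqrt{\omega^R}\big)\quad\text{in }U_3,\label{eq:av1}\\
 -\int u\,\Div_\alpha(\zeta\omega^R\nu)\leq\int\zeta\,dm^R+C\int\zeta\sqrt{\omega^R}\,|\nabla'v|\quad\text{for }0\leq\zeta\in C_c^\infty(U_3).\label{eq:av2}
\end{gather}
\end{lemma}

\begin{proof}
\underline{Step 1: Shifts along $\Gamma$.} Fix $\chi_1\in C_c^\infty(U_1)$ equal to $1$ near $\overline{U_2}$. For small $y\in\R^{n-1}$ let $Y=\chi_1\sum_jy_jX_j$, and let $T_y$ be composition with the time-one flow of $Y$. Then $T_{-y}=T_y^{-1}$, and on $U_2$ the operator $T_y$ is a translation in $x'$. We have
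\begin{gather}
 \big|\langle\Lambda T_y\phi_1,\Lambda T_y\phi_2\rangle-\langle\Lambda\phi_1,\Lambda\phi_2\rangle\big|\leq C|y|\,\|\Lambda\phi_1\|_{L^2}\|\Lambda\phi_2\|_{L^2},\label{eq:s1}\\
 \int\big(|\nabla T_y\phi|+|\nabla T_{-y}\phi|-2|\nabla\phi|\big)\leq C|y|^2\int|\nabla\phi| .\label{eq:s2}
\end{gather}
The first estimate follows by changing variables in the Gagliardo double integral. For the second, a change of variables gives $\int|\nabla T_y\phi|=\int|M_y\nabla\phi|$ with matrices $M_y(x)$ that are smooth in $y$ and satisfy $M_0=\mathrm{Id}$; now use Taylor's formula.

Let $\psi=\chi v$, where $\chi\in C_c^\infty(U)$, $0\leq\chi\leq1$ and $\chi=1$ near $\overline{U_1}$. By Lemma~\ref{la:comm}, $\|\psi\|_{H^s}\leq C$. In $U_1$ we have
\[
 \beta H=F-\Lambda^2\psi,\qquad F:=\Lambda f+\beta k-\Lambda^2((1-\chi)v),
\]
and $F-\Lambda f$ is bounded in $C^1(\overline{U_1})$. Since $Y$ is tangent to $\Gamma$, $\|\dv(fY)\|_{L^2}\leq C|y|$. So, by Lemma~\ref{la:comm}, for smooth $\phi$,
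\[
 |\langle\Lambda f,Y\cdot\nabla\phi\rangle|=\Big|\int f\,[\Lambda,Y\cdot\nabla]\phi-\int\dv(fY)\,\Lambda\phi\Big|\leq C|y|\,\|\phi\|_{H^s}.
\]
Integrating along the flow gives $|\langle F,\phi-T_{-y}\phi\rangle|\leq C|y|\|\phi\|_{H^s}$. Together with \eqref{eq:s1} we obtain
\begin{equation}\label{eq:s3}
 \langle\beta H,\phi-T_{-y}\phi\rangle=\langle\Lambda(T_y\psi-\psi),\Lambda\phi\rangle+O\big(|y|\,\|\phi\|_{H^s}\big)\qquad\text{for }\phi\in H^s(\R^n).
\end{equation}

\underline{Step 2: Second differences.} As in \cite{Valkonen}, we use two opposite shifts. For $\varrho>0$ let
\[
 \mathcal D_{y,\varrho}:=\beta\big(|\nabla T_y\psi_\varrho|-z\cdot\nabla T_y\psi_\varrho\big)\geq0 .
\]
By \eqref{eq:defectid}, $\int_{U_1}\mathcal D_{0,\varrho}\to0$ as $\varrho\to0$. By \eqref{eq:s2},
\[
 \int_{U_1}\big(\mathcal D_{y,\varrho}+\mathcal D_{-y,\varrho}-2\mathcal D_{0,\varrho}\big)\leq C|y|^2-\langle\beta H,(T_y+T_{-y}-2)\psi_\varrho\rangle .
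\]
As $\varrho\to0$, the pairing converges, uniformly in $y$, to the left-hand side of \eqref{eq:s3} with $\phi=T_y\psi-\psi$. This $\phi$ is supported in $U_1$, so $\|\phi\|_{H^s}\leq C\|\Lambda\phi\|_{L^2}$. Young's inequality now gives
\begin{equation}\label{eq:s4}
 \|T_y\psi-\psi\|_{H^s}\leq C|y|,\qquad\limsup_{\varrho\to0}\sup_{|y|\leq R}\int_{U_1}\mathcal D_{y,\varrho}\leq CR^2 .
\end{equation}
The first estimate proves the bound on $\nabla'v$. Fix $\chi_2\in C_c^\infty(U_2)$ equal to $1$ on $U_3$. The Jacobian of the flow is $1+O(|y|)$ in $C^1$, so \eqref{eq:s3} and \eqref{eq:s4} also give
\begin{equation}\label{eq:s5}
 \|\chi_2\,\beta(T_yH-H)\|_{H^{-s}(\R^n)}\leq C|y| .
\end{equation}

\underline{Step 3: Averaging.} Let $\rho$ be the standard mollifier on $\R^{n-1}$; it satisfies $|\nabla\rho|^2\leq C\rho$. Set
\[
 \mathcal A:=\int\rho_{(R)}(y)\,T_y\,dy,\qquad\omega:=\beta(1-z\cdot\nu),\qquad\omega^R:=\mathcal A\omega,
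\]
and $g^R:=(1+\Lambda)^{-1}\big(\chi_2\,\beta(\mathcal AH-H)\big)$. Then $\|g^R\|_{L^2}\leq CR$ by \eqref{eq:s5}.

Write $\beta z=(\beta-\omega)\nu+\sum_jz^jX_j$. Since $|z|\leq1$ and $\beta\leq1$, we have $\omega^2+\sum_j|z^j|^2\leq C\omega$. Moreover,
\[
 \beta H=\partial_t\omega-\sum_jX_jz^j+O(1).
\]
We apply $\mathcal A$, which commutes with $\partial_t$ and $X_j$ on $U_2$. Moving $X_j$ onto $\rho_{(R)}$ and using the Cauchy--Schwarz inequality, we get $|X_j\mathcal Az^j|+|X_j\omega^R|\leq CR^{-1}\sqrt{\omega^R}$. This proves \eqref{eq:av1}. In particular $\nabla\omega^R\in H^{-s}_{\rm loc}$, so $\omega^R\in H^\alpha_{\rm loc}(U_3)$.

For any vector $\xi$, with part $\xi'$ orthogonal to $\nu$, we have $\omega\,\xi\cdot\nu\leq\beta(|\xi|-z\cdot\xi)+C\sqrt\omega\,|\xi'|$. Take $\xi=\nabla T_y\psi_\varrho$, apply $T_{-y}$ and average in $y$. In $U_3$ this gives
\[
 \omega^R\,\nu\cdot D^\alpha u_\varrho=\omega^R\,\partial_tv_\varrho\leq\int\rho_{(R)}(y)\,T_{-y}\mathcal D_{y,\varrho}\,dy+C\sqrt{\omega^R}\,|\nabla'v_\varrho| .
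\]
By \eqref{eq:s4}, along a sequence $\varrho\to0$ the integral converges weakly-$*$ to a measure $m^R$ of mass at most $CR^2$. By Friedrichs' commutator lemma, $\nabla'v_\varrho\to\nabla'v$ in $L^2_{\rm loc}(U_3)$. Multiplying by $\zeta$ and integrating by parts, we obtain \eqref{eq:av2} in the limit.
\end{proof}

To measure the excess we use the weighted norm
\begin{equation}\label{eq:star}
 \|W\|_*^2:=\int_{\R^n}\frac{|W(y)|^2}{(1+|y|)^{n+\gamma}}\,dy,\qquad\gamma:=\min\{\alpha,s\}.
\end{equation}

\begin{lemma}[Excess decay]\label{la:decay}
For every $a_0>0$ there are $\vartheta,\eps_0\in(0,\frac12]$ with the following property. Let $0<\eps\leq\eps_0$, $0\leq\delta\leq\eps_0\eps$ and $\|W\|_*\leq\eps$. Let $\nu$ be a smooth unit vector field on $\overline{B_4}$ with $|\nabla\nu|\leq1$, and let $0\leq\omega\in H^\alpha(B_4)$ satisfy
\begin{gather}
 \|\nabla\omega+\nu\Lambda W\|_{H^{-s}(B_4)}\leq\delta\big(1+\|\omega\|_{L^1(B_4)}^{1/2}\big),\label{eq:d1}\\
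 a_0\int\zeta\omega-\int W\,\Div_\alpha(\zeta\omega\nu)\leq\delta^2\qquad\text{for }\zeta\in C_c^\infty(B_4),\ 0\leq\zeta\leq1.\label{eq:d2}
\end{gather}
Then $\inf_{c\in\R}\|W(\vartheta\,\cdot)-c\|_*\leq\eps/2$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{la:weighted} throughout. Consider any sequence of data with $\eps_j\to0$ and $\delta_j/\eps_j\to0$. It suffices to prove the conclusion along a subsequence, with $\vartheta$ depending only on $n$ and $\alpha$.

\underline{Step 1: $\omega_j$ is of second order.} Let $c_j\geq0$ be the mean of $\omega_j$ over $B_4$. By \eqref{eq:d1} and \eqref{eq:poincare}, $\|\omega_j-c_j\|_{H^\alpha(B_4)}\leq C\eps_j(1+c_j)$. Taking $\zeta=1$ on $B_3$ in \eqref{eq:d2}, we get
\[
 |B_3|c_j-C\eps_j(1+c_j)\leq\int_{B_3}\omega_j\leq C\eps_j(\eps_j+c_j).
\]
Hence $c_j\leq C\eps_j$ and $\int_{B_3}\omega_j\leq C\eps_j^2$ for large $j$. So $\omega_j/\eps_j$ is bounded in $H^\alpha(B_4)$ and, by Rellich's theorem, tends to zero in $L^2(B_3)$.

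\underline{Step 2: Strong convergence.} Fix $\chi\in C_c^\infty(B_3)$ equal to $1$ on $B_2$, and put
\[
 Y_j:=\chi\,\omega_j\nu_j/\eps_j,\qquad A_j:=\Div_\alpha Y_j,\qquad F_j:=W_j/\eps_j+A_j .
\]
Then $Y_j\to0$ strongly and $A_j\to0$ weakly in $L^2(\R^n)$, and $\|F_j\|_*\leq C$. Since $\Lambda A_j=\dv Y_j$, in $B_2$ we have
\[
 \eps_j\Lambda F_j=\nu_j\cdot(\nabla\omega_j+\nu_j\Lambda W_j)+\omega_j\dv\nu_j .
\]
Thus $\Lambda F_j\to0$ in $H^{-s}(B_2)$. Fix $\zeta\in C_c^\infty(B_2)$ with $\chi_{B_1}\leq\zeta\leq1$. In the identity
\[
 (1+\Lambda)(\zeta F_j)=\zeta\Lambda F_j+\big(\zeta F_j+[\Lambda,\zeta]F_j\big),
\]
the first term tends to zero in $H^{-s}(\R^n)$ and the second is bounded in $L^2(\R^n)$. So the compactly supported sequence $\zeta F_j$ is precompact in $L^2$, and $\int\zeta F_jA_j\to0$.

On the other hand, \eqref{eq:d2} gives $-\eps_j^{-1}\int W_j\Div_\alpha(\zeta Y_j)\leq o(1)$. Moving $\zeta$ out of $\Div_\alpha$ costs at most $C\|Y_j\|_{L^2}=o(1)$. Therefore $\int\zeta(A_j-F_j)A_j\leq o(1)$, and $A_j\to0$ strongly in $L^2(B_1)$.

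\underline{Step 3: Conclusion.} Along a subsequence, $W_j/\eps_j$ converges to some $W_\infty$, strongly in $L^2(B_1)$ and weakly for $\|\cdot\|_*$. We have $\|W_\infty\|_*\leq1$ and $\Lambda W_\infty=0$ in $B_2$, so $\|W_\infty\|_{C^1(B_1)}\leq C(n,\alpha)$. Splitting the following integral at $|y|=1$, we find
\[
 \Big\|\frac{W_j(\vartheta\,\cdot)}{\eps_j}-W_\infty(0)\Big\|_*^2=\vartheta^\gamma\int\frac{|W_j(y)/\eps_j-W_\infty(0)|^2}{(\vartheta+|y|)^{n+\gamma}}\,dy\leq C(n,\alpha)\vartheta^\gamma+o(1).
\]
It remains to choose $\vartheta$ with $C(n,\alpha)\vartheta^\gamma<\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:recovery}]
Applying the argument to $f$ and to $-f$, it suffices to treat points $x\in\Gamma_0$ at which $f$ has one-sided limits with $[f](x)\geq a$. Put
\[
 \mathsf h_x(y):=[f](x)\,\chi_{\{y\cdot\nu(x)>0\}},\qquad\mathcal E(x,r):=\min_{c\in\R}\|u(x+r\,\cdot)-\mathsf h_x-c\|_* .
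\]

\underline{Step 1: Rescaling.} For small $r$ we apply Lemma~\ref{la:average} with $R=r^{(2+s)/4}$, so that
\[
 R^2/r=r^{s/2},\qquad r^{s+\alpha/2}/R=r^{s/4}.
\]
Let $W=u(x+r\,\cdot)-\mathsf h_x-c$ with the optimal $c$, and let $\tilde\omega=r^{-\alpha}\omega^R(x+r\,\cdot)$ and $\tilde\nu=\nu(x+r\,\cdot)$. Since $D^\alpha\mathsf h_x=[f](x)V'(y\cdot\nu(x))\,\nu(x)$, for $0\leq\zeta\in C_c^\infty(B_4)$ we have
\[
 -\int(\mathsf h_x+c)\,\Div_\alpha(\zeta\tilde\omega\tilde\nu)\geq2a_0\int\zeta\tilde\omega,\qquad a_0:=aV'(4)/4 .
\]
We rescale \eqref{eq:av1} and \eqref{eq:av2}, and use Young's inequality on the last term of \eqref{eq:av2}. This shows that $(W,\tilde\omega,\tilde\nu)$ satisfies \eqref{eq:d1} and \eqref{eq:d2} with $\delta=\delta(x,r)$, where
\begin{multline*}
 \delta(x,r)^2:=C\Big(\|f(x+r\,\cdot)-f^-(x)-\mathsf h_x\|_*^2+\|g^R(x+r\,\cdot)\|_*^2\\
 +r^{-n}m^R(B_{4r}(x))+r^{\alpha-n}\int_{B_{4r}(x)}|\nabla'v|^2+r^{s/2}\Big)
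\end{multline*}
and $C\geq1$.

\underline{Step 2: The error is small on average.} We integrate each term over $x\in\Gamma_0$. For all $\lambda>0$,
\[
 \int_{\Gamma_0}\fint_{B_\lambda}|f(x+y)-f^-(x)-\mathsf h_x(y)|^2\,dy\,d\Hn(x)\leq C\min\{\lambda,1\}.
\]
Indeed, for small $\lambda$ the trace theorem gives $\int_{\Gamma_0}\fint_{B_\lambda(x)}|f_\pm-f^\pm(x)|^2\leq C\lambda$, and the region between $\Gamma$ and its tangent plane fills a fraction $O(\lambda)$ of $B_\lambda(x)$. Summing over $\lambda=2^jr$, we see that the first term contributes at most $Cr^\gamma$.

By Fubini's theorem and \eqref{eq:av0}, the second and third terms contribute at most $CR^2/r=Cr^{s/2}$. For the fourth, fix $s'$ with $s/2<s'<\min\{s,\frac12\}$. The embedding $H^{s'}(\R)\subset L^{2/(1-2s')}(\R)$ on normal lines bounds its contribution by
\[
 Cr^{-s}\int_{U_3\cap\{|t|<4r\}}|\nabla'v|^2\leq Cr^{2s'-s}.
\]
So there is $\mu>0$ such that, for small $r$ and all $\beta\leq1$,
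\begin{equation}\label{eq:delta}
 \int_{\Gamma_0}\delta(x,r)^2\,d\Hn(x)\leq Cr^{4\mu}.
\end{equation}
Decreasing $\mu$, we may assume that $\vartheta^\mu\geq\frac12$.

\underline{Step 3: Iteration.} Let $r_j=\vartheta^j$, and take $J$ large, with $r_J^\mu\leq\eps_0^2$. By \eqref{eq:delta} and Chebyshev's inequality, the set
\[
 \Sigma:=\bigcup_{j\geq J}\{x\in\Gamma_0:\delta(x,r_j)>r_j^\mu\}
\]
satisfies $\Hn(\Sigma)\leq Cr_J^{2\mu}$. Comparison with functions in $C_c^\infty(\Omega)$ shows that $u_\beta\to f$ in $L^2$ as $\beta\to0$. So for small $\beta$,
\begin{equation}\label{eq:start}
 \|u_\beta-f\|_{L^2}\leq r_J^{\mu+n/2}.
\end{equation}
Let $x\notin\Sigma$. Then $\mathcal E(x,r_J)\leq r_J^{-n/2}\|u_\beta-f\|_{L^2}+\delta(x,r_J)\leq r_J^\mu/\eps_0$. Lemma~\ref{la:decay}, applied with $\eps=r_j^\mu/\eps_0$, gives by induction
\[
 \mathcal E(x,r_j)\leq r_j^\mu/\eps_0\qquad\text{for all }j\geq J .
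\]
As $\mathsf h_x$ is invariant under dilations, the optimal constants form a Cauchy sequence. If $c$ is their limit, then $u(x+r\,\cdot)\to c+\mathsf h_x$ in $L^2(B_1)$ as $r\to0$. This means that $x\in J_u$ and $[u](x)=[f](x)$.

The theorem follows by letting $J=J(\beta)$ tend to infinity subject to \eqref{eq:start}. If $f\in BV^\alpha_{00}(\Omega)$, then $\|u_\beta-f\|_{L^2}^2\leq2\beta\Var_\alpha(f)$. In this case we can take $r_J^{n+2\mu}$ comparable to $\beta$, which gives the rate.
\end{proof}

For the image of a ball, the two theorems give a statement without exceptional sets.

\begin{corollary}\label{co:ball}
Let $\Omega=B_2$ and $f=\chi_{B_1}$. For every $\beta>0$, either $J_{u_\beta}=\emptyset$, or $J_{u_\beta}=\partial B_1$ and the jump equals $1$ at every point. The second alternative holds for all small $\beta$, and the first for all large $\beta$.
\end{corollary}

\begin{proof}
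By uniqueness $u_\beta$ is radial. So $J_{u_\beta}$ is a union of spheres, on each of which the jump is constant. Theorems~\ref{th:main} and~\ref{th:recovery} give the dichotomy and the claim for small $\beta$. By the Sobolev inequality $\|\psi\|_{L^{n/(n-\alpha)}}\leq C\Var_\alpha(\psi)$ of \cite{CS}, we have $\int f\psi\leq\beta\Var_\alpha(\psi)$ for large $\beta$. Then $u_\beta=0$.
\end{proof}

\begin{remark}
We do not know whether, for general piecewise smooth data, $\Sigma_\beta$ is a null set for all small $\beta$.
\end{remark}

\subsection*{Gagliardo-type}
By \cite[Theorem 3.4]{ADJS}, the Gagliardo-type variation is
\[
 \var_\alpha(u;\Omega)=\int_\Omega\int_\Omega\frac{|u(x)-u(y)|}{|x-y|^{n+\alpha}}\,dx\,dy .
\]
A truncation argument shows that Theorem~\ref{th:recovery} has no analog for it.

\begin{proposition}\label{pr:gag}
Let $f\in L^\infty(\Omega)$, and let $u$ minimize $\beta\var_\alpha(u;\Omega)+\frac12\|u-f\|_{L^2(\Omega)}^2$. Then
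\[
 \osc_\Omega u\leq\big(\osc_\Omega f-2\beta|\Omega|(\diam\Omega)^{-n-\alpha}\big)_+ .
\]
In particular, if $f$ is a characteristic function, every jump of $u$ is strictly smaller than $1$.
\end{proposition}

\begin{proof}
Suprema and infima are essential and taken over $\Omega$. Assume that $u$ is not constant, let $\inf u<t'<t<\sup u$, and put $c=2(\diam\Omega)^{-n-\alpha}$. The variation of $u$ is the sum of those of $\min\{u,t\}$ and $(u-t)_+$. Comparing $u$ with $\min\{u,t\}$, we get
\[
 c\beta\,|\{u\leq t\}|\int_\Omega(u-t)_+\leq\beta\var_\alpha((u-t)_+;\Omega)\leq(\sup f-t)\int_\Omega(u-t)_+ .
\]
So $c\beta|\{u\leq t\}|\leq\sup f-t$, and likewise $c\beta|\{u\geq t'\}|\leq t'-\inf f$. Adding the two inequalities gives $t-t'\leq\osc_\Omega f-c\beta|\Omega|$.
\end{proof}

\appendix
\section{Commutators and local estimates}\label{s:app}

We record the standard facts used above. Sobolev spaces on open sets are spaces of restrictions from $\R^n$.

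\begin{lemma}\label{la:comm}
Let $\chi\in C_c^\infty(\R^n)$, $X\in C_c^\infty(\R^n;\R^n)$ and $u\in L^p(\Omega)$. Then
\[
 \|\Lambda(\chi I^su)-\chi u\|_{W^{1,p}(\R^n)}\leq C\|u\|_{L^p},\qquad\|[\Lambda,X\cdot\nabla]\phi\|_{L^2}\leq C\|\phi\|_{H^s}.
\]
\end{lemma}

\begin{proof}
Cutting off the symbols near the origin, write $\Lambda=P_++K_+$ and $I^s=P_-+K_-$, where $P_\pm$ are classical pseudodifferential operators of order $\pm s$. The operator $K_+$ is convolution with a function whose derivatives of all orders are integrable. The operator $K_-$ is convolution with a function whose derivatives of all orders are bounded. Since $u$ and $\chi$ have compact support, the terms containing $K_\pm$ satisfy the estimates. By the symbolic calculus \cite[Chapter VI]{Stein}, $P_+\chi P_--\chi$ has order $-1$ and $[P_+,X\cdot\nabla]$ has order $s$. They therefore map $L^p$ to $W^{1,p}$ and $H^s$ to $L^2$, respectively.
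\end{proof}

\begin{lemma}\label{la:weighted}
Let $\|\cdot\|_*$ be the norm \eqref{eq:star}, let $\zeta\in C_c^\infty(B_4)$, and let $Y\in H^\alpha(\R^n;\R^n)$ be supported in $B_4$. Then
\begin{gather*}
 \|\Lambda W\|_{H^{-s}(B_4)}+\|[\Lambda,\zeta]W\|_{L^2(\R^n)}\leq C\|W\|_*,\\
 \Big|\int W\,\Div_\alpha Y\Big|\leq C\|W\|_*\|Y\|_{H^\alpha},\qquad\Big|\int W\,[\Div_\alpha,\zeta]Y\Big|\leq C\|W\|_*\|Y\|_{L^2}.
\end{gather*}
If $\Lambda W=0$ in $B_2$, then $\|W\|_{C^1(B_1)}\leq C\|W\|_*$. Finally, for $\omega\in H^\alpha(B_4)$,
\begin{equation}\label{eq:poincare}
 \Big\|\omega-\fint_{B_4}\omega\Big\|_{H^\alpha(B_4)}\leq C\|\nabla\omega\|_{H^{-s}(B_4)}.
\end{equation}
\end{lemma}

\begin{proof}
Split $W$ into its parts inside and outside $B_5$. For the inner part use Plancherel's theorem. For the commutators use instead that their kernels are bounded by the integrable functions $C\min\{1,|x-y|\}|x-y|^{-n-\tau}$, with $\tau=s$ or $\tau=\alpha$. For the outer part the kernels are not singular, and $\int|W|(1+|y|)^{-n-\tau}\,dy\leq C\|W\|_*$ because $\gamma<2\tau$. The $C^1$ bound is the interior estimate for fractional harmonic functions.

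For \eqref{eq:poincare}, the regularized Poincar\'e operator of \cite{CM} maps $H^{\tau}(B_4;\R^n)$ boundedly to $H^{\tau+1}(B_4)$ for every real $\tau$, and it sends $\nabla\omega$ to $\omega$ minus a constant. Take $\tau=-s$.
\end{proof}

\end{document}
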